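\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
 {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\out}{\mathsf{Out}}
\newcommand{\aut}{\mathsf{Aut}}
\newcommand{\unt}{\mathcal{U}}
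\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\title[Uniform Chain Conditions for Automorphisms]{Uniform Chain Conditions for Automorphisms of Linear Groups and Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G$ any finitely generated linear group in characteristic zero, we prove that chains of fixed subgroups of automorphisms of $G$, and chains of centralizers in $\aut(G)$, have uniformly bounded length. The same holds for centralizers in $\out(G)$ when $G$ is virtually compact special, which includes $\out(F_n)$ and $\out(A_\Gamma)$. For a right-angled Artin group $A_\Gamma$ and an arbitrary family $\mathcal H$ of subgroups, the McCool group $\out(A_\Gamma;\mathcal H^t)$ is the stabilizer of a bounded number of conjugacy classes. This proves a conjecture of Abgrall, with twists allowed, and shows that untwisted McCool groups are of type VF with no assumption on the subgroups that they fix.
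\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group. Every set $S$ of automorphisms of $G$ has a \emph{fixed subgroup} $\Fix(S)\leq G$. Dually, given two families $\mathcal G,\mathcal H$ of subgroups of $G$, the \emph{McCool group} $\out(G;\mathcal G,\mathcal H^t)$ consists of the outer automorphisms that send each member of $\mathcal G$ to a conjugate and agree with a conjugation on each member of $\mathcal H$. Empty families are omitted from the notation. A basic question about these groups is whether they satisfy a \emph{uniform chain condition}: is there a bound, depending only on $G$, on the number of strict inclusions in a chain? Such a bound allows proofs by induction, and reduces arbitrary families of subgroups to a bounded amount of data.

Martino and Ventura (\cite{MV}) obtained such a bound for fixed subgroups of the free group $F_n$. Guirardel and Levitt (\cite{GL}) obtained one for fixed subgroups and for the groups $\out(G;\mathcal H^t)$ when $G$ is toral relatively hyperbolic. Both arguments rest on actions on trees. Now let $A_\Gamma$ be a right-angled Artin group, $\unt(A_\Gamma)$ its group of untwisted outer automorphisms, and $\unt(A_\Gamma;\mathcal G,\mathcal H^t)=\unt(A_\Gamma)\cap\out(A_\Gamma;\mathcal G,\mathcal H^t)$. Building on the spine of untwisted outer space $K_\Gamma$ of Charney, Stambaugh and Vogtmann (\cite{CSV}), Abgrall proved the following.

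\begin{thm}[\cite{Abgrall}, Theorem~8.2]
\label{abgrall}
If $\mathcal G$ is a family of standard subgroups of $A_\Gamma$ and $\mathcal H$ is a finite family of finitely generated subgroups, then $\unt(A_\Gamma;\mathcal G,\mathcal H^t)$ acts properly and cocompactly on a contractible subcomplex of $K_\Gamma$, and is of type VF.
\end{thm}

With a view to removing the assumptions on $\mathcal H$, he conjectured that fixed subgroups of untwisted automorphisms of $A_\Gamma$ form no infinite chain (\cite{Abgrall}, Conjecture~8.4). Such subgroups are finitely generated, whereas fixed subgroups of general automorphisms of $A_\Gamma$ need not be (\cite{Fio1}).

\bigskip

This article shows that the chain condition requires neither untwistedness nor any form of non-positive curvature. It holds for all finitely generated linear groups in characteristic zero, and extends to centralizers of automorphisms.

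\begin{customthm}{\ref{linear}}
Let $G$ be a finitely generated group that is linear over a field of characteristic zero. There is a constant $C$ such that:
\begin{enumerate}
\item every chain of subgroups of the form $\Fix(S)$, $S\subseteq\aut(G)$, has length at most $C$;
\item every chain of centralizers of subsets of $\aut(G)$ has length at most $C$;
\item every finite orbit in $G$ of a subgroup of $\aut(G)$ has at most $C$ elements.
\end{enumerate}
\end{customthm}

This applies to right-angled Artin groups and all their finitely generated subgroups, and to Coxeter groups, braid groups and polycyclic groups. The group $\aut(G)$ is not assumed to be finitely generated. The first assertion contains Abgrall's conjecture. It also gives a local-to-global principle for Whitehead's problem: two tuples of any length are in the same $\aut(G)$-orbit as soon as their corresponding subtuples of length at most $C+1$ are (Corollary~\ref{helly}).

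The second assertion says that $\aut(G)$ has \emph{finite centralizer dimension} in the sense of \cite{MS}. For a linear group this property is elementary linear algebra. However, $\aut(F_n)$ is not linear for $n\geq3$ (\cite{FP}), and Hanany (\cite{Hanany}) recently showed that all its complex representations are virtually unipotent on inner automorphisms. Andrew, Guerch, Horbez and Wade (\cite{AGHW}) proved that the centralizer of one element of $\aut(F_n)$ or $\out(F_n)$ is of type VF. We know of no earlier uniform bound on chains of centralizers, even in these two groups.

The second assertion fails for outer automorphism groups of linear groups in general (Example~\ref{rips}). It holds for virtually compact special groups in the sense of Haglund and Wise (\cite{HW}).

\begin{customthm}{\ref{outer}}
If $G$ is virtually compact special, then $\out(G)$ has finite centralizer dimension.
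\end{customthm}

For a suitable finite-index subgroup of $\out(F_n)$ the bound is $6n-6$, and this order of growth is optimal (Remark~\ref{free}). For right-angled Artin groups we also obtain the exact analogue of the theorem of Guirardel and Levitt on McCool groups, in the full outer automorphism group.

\begin{customthm}{\ref{mccool}}
For every finite graph $\Gamma$ there is a constant $C$ such that every chain of groups of the form $\out(A_\Gamma;\mathcal H^t)$, with $\mathcal H$ an arbitrary family of subgroups, has length at most $C$. Each of these groups is the stabilizer of a tuple of at most $C$ conjugacy classes of elements of $A_\Gamma$.
\end{customthm}

\begin{customcor}{\ref{finiteness}}[special case]
For every family $\mathcal H$ of subgroups of $A_\Gamma$, the group $\out(A_\Gamma;\mathcal H^t)$ is finitely presented. If $\mathcal G$ is a finite family of subgroups, each standard or abelian, then $\unt(A_\Gamma;\mathcal G,\mathcal H^t)$ is of type VF.
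\end{customcor}

We do not address the question from \cite{Abgrall} of whether McCool groups are of type VF when twists are allowed. Our bounds are explicit only in a finite-index subgroup.

The proofs come from one statement about automorphisms of finitely generated rings (Theorem~\ref{ring}). The idea of studying $\aut(G)$ through congruence subgroups of its action on a representation scheme is due to Bass and Lubotzky (\cite{BL}). The fact that an automorphism which is $p$-adically close to the identity is the flow of a vector field is due to Bell (\cite{Bell}) and Poonen (\cite{Poonen}), and was applied to groups of automorphisms by Cantat and Xie (\cite{CX}). What we add is a count. The resulting Lie algebra may be infinite-dimensional, but over the field of functions a pointwise stabilizer is determined by one subspace of a $d$-dimensional vector space, and a centralizer by one partial basis and one subspace.

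\bigskip

In Section~\ref{background}, we set up the language of chains of stabilizers and collect the facts we use on right-angled Artin groups.

In Section~\ref{rings}, we prove the chain conditions for automorphisms of finitely generated domains.

In Sections~\ref{lineargroups} and~\ref{special}, we apply them to representation rings and to trace rings, obtaining Theorems~\ref{linear} and~\ref{outer}.

In Section~\ref{mccoolgroups}, we show that traces detect McCool groups of $A_\Gamma$ inside a finite-index subgroup, and prove Theorem~\ref{mccool}.

Finally, in Section~\ref{last}, we deduce the finiteness properties, discuss the limits of our results and state two conjectures.

\section{Background}
\label{background}

\subsection{Chains of stabilizers}

The \emph{length} of a chain of sets is its number of strict inclusions.

\begin{defi}
Let a group $\Lambda$ act on a set $X$. The \emph{fixator} $\Lambda_Y$ of $Y\subseteq X$ is its pointwise stabilizer. The \emph{height} $\hgt(\Lambda,X)$ is the supremum of the lengths of chains of fixators. The \emph{centralizer dimension} $\cdim(\Lambda)$ is the height of the action of $\Lambda$ on itself by conjugation.
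\end{defi}

The maps $Y\mapsto\Lambda_Y$ and $S\mapsto\Fix(S)$ are mutually inverse, order-reversing bijections between fixed sets and fixators. The height is therefore also the supremum of the lengths of chains of fixed sets. Neither height nor centralizer dimension increases when $\Lambda$ is replaced by a subgroup.

If $\hgt(\Lambda,X)\leq C$, then every $Y\subseteq X$ has a subset with at most $C$ elements and the same fixator. To find it, start from the empty set and add points of $Y$ for as long as one of them makes the fixator smaller. The next lemma is standard.

\begin{lm}
\label{index}
Let $\Lambda_0$ be a normal subgroup of finite index $m$ in $\Lambda$. Then
\[\hgt(\Lambda,X)\leq\hgt(\Lambda_0,X)+\log_2m\qquad\text{and}\qquad\cdim(\Lambda)\leq\cdim(\Lambda_0)+2\log_2m.\]
\end{lm}
\begin{proof}
Two nested subgroups of $\Lambda$ with the same intersection with $\Lambda_0$ and the same image in $\Lambda/\Lambda_0$ are equal. Chains of subgroups of $\Lambda/\Lambda_0$ have length at most $\log_2m$. This gives the first inequality.

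For the second one, it now suffices to show that $\hgt(\Lambda_0,\Lambda)\leq\cdim(\Lambda_0)+\log_2m$ for the conjugation action. A chain of fixators has the form $C_{\Lambda_0}(Y_i)$, where the $Y_i$ form a chain of subgroups of $\Lambda$. If $Y\leq Y'$ have the same image in $\Lambda/\Lambda_0$, then $Y'=Y(Y'\cap\Lambda_0)$, so
\[C_{\Lambda_0}(Y')=C_{\Lambda_0}(Y)\cap C_{\Lambda_0}(Y'\cap\Lambda_0).\]
Hence each strict inclusion changes either the image of $Y_i$ in $\Lambda/\Lambda_0$ or the group $C_{\Lambda_0}(Y_i\cap\Lambda_0)$.
\end{proof}

\subsection{Right-angled Artin groups and special groups}

Let $\Gamma$ be a finite simple graph with vertex set $V$. The group $A_\Gamma$ is generated by $V$, with a commutation relation for each edge. A \emph{standard subgroup} is one generated by a subset of $V$; it is a retract of $A_\Gamma$. We write $|g|$ for the word length of $g$, $[g]$ for its conjugacy class, and $\ell(g)$ for the least length of an element of $[g]$. One has $\ell(g^k)=k\ell(g)$ for $k\geq1$.

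Let $X_\Gamma$ be the universal cover of the Salvetti complex, with its combinatorial metric. A \emph{compact special group} is a subgroup of some $A_\Gamma$ acting cocompactly on a convex subcomplex of $X_\Gamma$ (see \cite{HW}). We use the following four results.

\begin{pro}[\cite{Abgrall}, Proposition~3.1]
\label{displacement}
Given $a_1,\dots,a_k\in A_\Gamma$, some vertex $x$ of $X_\Gamma$ satisfies
\[\max_i d(x,a_ix)\leq\max_i\ell(a_i)+\frac{\dim X_\Gamma}{2}\Big(\max_{i<j}\ell(a_ia_j)+3\Big).\]
\end{pro}

\begin{thm}[Toinet, \cite{Toinet}]
\label{toinet}
For every prime $p$, two non-conjugate elements of $A_\Gamma$ remain non-conjugate in some finite quotient that is a $p$-group.
\end{thm}

\begin{thm}[Antol\'in--Minasyan--Sisto, \cite{AMS}]
\label{rf}
If $G$ is virtually compact special, then $\out(G)$ is residually finite.
\end{thm}

\begin{thm}[\cite{AMS}, special case of Theorem~7.1]
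\label{ams}
Let a torsion-free group $A$ act acylindrically and coboundedly on a hyperbolic geodesic space, and let $H\leq A$ be a non-cyclic subgroup containing a loxodromic element. If a homomorphism $f\colon H\to A$ sends every element to one of its conjugates in $A$, then $f$ is the restriction of an inner automorphism of $A$.
\end{thm}

\section{Automorphisms of finitely generated domains}
\label{rings}

This section is devoted to the following statement, from which all our bounds derive.

\begin{thm}
\label{ring}
Let $R$ be an integral domain of characteristic zero, finitely generated as a ring, and let $d$ be the transcendence degree of its fraction field over $\QQ$. Then $\aut(R)$ has a normal subgroup $\Lambda(R)$ of finite index such that:
\begin{enumerate}
\item $\hgt(\Lambda(R),R)\leq d$;
\item $\cdim(\Lambda(R))\leq2d$;
\item if $\varphi\in\Lambda(R)$, $a\in R$ and $\varphi^k(a)=a$ for some $k\geq1$, then $\varphi(a)=a$.
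\end{enumerate}
\end{thm}

The first two lemmas are a version of the $p$-adic method of \cite{Bell,Poonen,CX}. We include proofs, since we need them for the whole group $\aut(R)$. For a prime $p$, let $T=\ZZ_p\langle z_1,\dots,z_d\rangle$ be the ring of power series over $\ZZ_p$ whose coefficients tend to $0$. It is a $p$-adically complete domain in which polynomials are dense.

\begin{lm}
\label{chart}
There exist an odd prime $p$, a normal subgroup $\Lambda(R)$ of finite index in $\aut(R)$, an action of $\Lambda(R)$ on $T$ by $\ZZ_p$-algebra automorphisms that is trivial on $T/pT$, and an equivariant embedding $R\hookrightarrow T$.
\end{lm}
\begin{proof}
Choose a transcendence basis $t_1,\dots,t_d\in R$. The fraction field of $R$ is finite and separable over $\QQ(t_1,\dots,t_d)$, so $R[1/f]$ is \'etale over $\ZZ[t_1,\dots,t_d]$ for some nonzero $f\in R$. By the Nullstellensatz, $R[1/f]$ maps to a number field $k$. Its image is finitely generated, so lies in $\mathcal O_k[1/m]$ for some integer $m\geq1$. As $k$ has infinitely many primes of degree one, there is a homomorphism $R[1/f]\to\FF_p$ with $p$ odd.

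Let $\m$ be its kernel in $R$, let $c_i\in\ZZ$ lift the image of $t_i$, and set $u_i=t_i-c_i$. An \'etale map with trivial residue extension induces an isomorphism of completed local rings. Hence the $\m$-adic completion of $R$ is $\widehat R=\ZZ_p[[u_1,\dots,u_d]]$, with maximal ideal $\widehat\m=(p,u_1,\dots,u_d)$. By Krull's intersection theorem, $R$ embeds in $\widehat R$. The substitution $u_i\mapsto pz_i$ defines an embedding $\iota\colon\widehat R\to T$. It is continuous because $\iota(\widehat\m)\subseteq pT$.

There are finitely many homomorphisms $R\to\FF_p$, and $R/\m^2$ is finite. The automorphisms that preserve $\m$ and act trivially on $R/\m^2$ therefore form a subgroup of finite index. Let $\Lambda(R)$ be its normal core.

Every $\varphi\in\Lambda(R)$ extends continuously to $\widehat R$, and $\varphi(u_i)-u_i\in\widehat\m^2$. Thus $\iota\varphi(u_i)=pz_i+p^2g_i$ with $g_i\in T$. Let $\widetilde\varphi$ be the $\ZZ_p$-algebra endomorphism of $T$ given by $z_i\mapsto z_i+pg_i$. It is the identity modulo $p$, and it is the unique $\ZZ_p$-algebra endomorphism satisfying $\widetilde\varphi\iota=\iota\varphi$. By uniqueness, $\varphi\mapsto\widetilde\varphi$ respects composition, so it is an action.
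\end{proof}

From now on we view $R$ inside $T$ and $\Lambda(R)$ inside $\aut(T)$.

\begin{lm}
\label{log}
To each $\varphi\in\Lambda(R)$ one can associate a $\ZZ_p$-linear derivation $D_\varphi$ of $T$ so that, for all $\varphi,\psi\in\Lambda(R)$, $a\in T$ and $k\geq1$:
\[\varphi(a)=a\iff D_\varphi a=0,\qquad \varphi\psi=\psi\varphi\iff[D_\varphi,D_\psi]=0,\qquad D_{\varphi^k}=kD_\varphi.\]
\end{lm}
\begin{proof}
The algebra $\mathcal E$ of $\ZZ_p$-linear endomorphisms of $T$ is torsion-free and $p$-adically complete, and $\varphi\in1+p\mathcal E$. Since $p$ is odd, the series $\log$ and $\exp$ define mutually inverse bijections between $1+p\mathcal E$ and $p\mathcal E$. Set $D_\varphi=\log\varphi$. Each of $D_\varphi$ and $\varphi-1$ is a convergent power series without constant term in the other, which gives both equivalences. The last identity is the usual one for the logarithm.

It remains to check the Leibniz rule. For $j\geq1$ we have $\varphi^{p^j}=\exp(p^jD_\varphi)\equiv1+p^jD_\varphi$ modulo $p^{2j}\mathcal E$. Since $\varphi^{p^j}$ is multiplicative,
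\[D_\varphi(ab)\equiv aD_\varphi b+bD_\varphi a\pmod{p^jT}.\]
This holds for all $j$, so it is an equality.
\end{proof}

Let $K$ be the fraction field of $T$. A $\ZZ_p$-linear derivation $D$ of $T$ is $p$-adically continuous, so $D=\sum_iD(z_i)\partial_i$, where $\partial_i=\partial/\partial z_i$. It therefore belongs to the Lie algebra $W=\bigoplus_iK\partial_i$ of derivations of $K$, which is a $d$-dimensional $K$-vector space. For $f\in K$, let $\mathrm df\in W^*$ be the $K$-linear form $D\mapsto Df$.

The bracket of $W$ is not $K$-bilinear, so centralizers in $W$ are not $K$-subspaces. They are nevertheless controlled by $K$-linear data.

\begin{lm}
\label{fields}
Let $\Sigma_0\subseteq\dots\subseteq\Sigma_l$ be subsets of $W$ whose centralizers in $W$ are pairwise distinct. Then $l\leq2d$.
\end{lm}
\begin{proof}
Choose $B_0\subseteq\dots\subseteq B_l$ such that $B_i\subseteq\Sigma_i$ is a basis of the $K$-span of $\Sigma_i$. Every $D\in\Sigma_i$ is uniquely written $D=\sum_{b\in B_i}f_{D,b}\,b$ with $f_{D,b}\in K$. Let $\Omega_i\subseteq W^*$ be the $K$-span of the forms $\mathrm df_{D,b}$, for $D\in\Sigma_i$ and $b\in B_i$. Enlarging the basis only adds zero coefficients to the expression of $D$, so $\Omega_0\subseteq\dots\subseteq\Omega_l$.

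If $E\in W$ commutes with every element of $B_i$, then for $D\in\Sigma_i$,
\[[E,D]=\sum_{b\in B_i}E(f_{D,b})\,b.\]
As $B_i$ is linearly independent, the centralizer of $\Sigma_i$ is exactly the set of $E\in W$ that commute with $B_i$ and are annihilated by $\Omega_i$. It depends only on the pair $(B_i,\Omega_i)$. Hence the integer $|B_i|+\dim_K\Omega_i$ increases strictly with $i$, and it lies between $0$ and $2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
By Lemma~\ref{log}, the fixator of $Y\subseteq R$ is the set of $\varphi$ such that $D_\varphi$ is annihilated by all $\mathrm da$, $a\in Y$. It depends only on the $K$-span of these forms. Along a strictly increasing chain of fixed sets, this subspace of $W^*$ must increase strictly, which proves $(1)$.

Let $S_0\subseteq\dots\subseteq S_l$ be subsets of $\Lambda(R)$ with pairwise distinct centralizers, and let $\Sigma_i=\{D_\varphi\mid\varphi\in S_i\}$. An element $\psi$ centralizes $S_i$ if and only if $D_\psi$ centralizes $\Sigma_i$. Hence the $\Sigma_i$ have pairwise distinct centralizers in $W$, and Lemma~\ref{fields} proves $(2)$.

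Finally, if $\varphi^k(a)=a$, then $kD_\varphi a=0$. So $D_\varphi a=0$ and $\varphi(a)=a$, which proves $(3)$.
\end{proof}

\section{Automorphisms of linear groups}
\label{lineargroups}

We now prove the first main result.

\begin{thm}
\label{linear}
Let $G$ be a finitely generated group that is linear over a field of characteristic zero. Then $\hgt(\aut(G),G)$ and $\cdim(\aut(G))$ are finite, and the finite orbits in $G$ of subgroups of $\aut(G)$ have uniformly bounded size.
\end{thm}

\begin{defi}
\label{repring}
Let $G$ be generated by $r$ elements and let $\rho\colon G\to SL_N(k)$ be a representation over a field $k$ of characteristic zero. Let $R_0$ be the quotient of the coordinate ring of $(SL_N)^r$ over $\ZZ$ by the equations expressing the relations of $G$. It carries a \emph{universal representation} $\pi_0\colon G\to SL_N(R_0)$: every representation of $G$ into $SL_N$ of a commutative ring is obtained from $\pi_0$ by a unique ring homomorphism. In particular, $\aut(G)$ acts on $R_0$ by the rule $\varphi\cdot\pi_0(g)_{ij}=\pi_0(\varphi(g))_{ij}$.

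The representation $\rho$ corresponds to a homomorphism $R_0\to k$. Choose a minimal prime $\p$ of $R_0$ inside its kernel and set $R_\rho=R_0/\p$. This is a finitely generated domain of characteristic zero, of transcendence degree $d\leq r(N^2-1)$. It carries a representation $\pi\colon G\to SL_N(R_\rho)$ that specializes to $\rho$. The stabilizer $\aut_\rho(G)$ of $\p$ acts on $R_\rho$. It has finite index in $\aut(G)$, because the Noetherian ring $R_0$ has finitely many minimal primes.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{linear}]
Since $GL_{N-1}$ embeds in $SL_N$, we may take $\rho$ faithful in Definition~\ref{repring}. Then $\pi$ is faithful as well. Hence $\varphi\in\aut_\rho(G)$ fixes $g\in G$ if and only if it fixes all entries of $\pi(g)$. In particular, $\aut_\rho(G)$ acts faithfully on $R_\rho$.

Let $\Lambda_0$ be a normal subgroup of finite index of $\aut(G)$ that is contained in $\aut_\rho(G)$ and maps into $\Lambda(R_\rho)$. Every fixator for the action of $\Lambda_0$ on $G$ is a fixator for its action on $R_\rho$. Theorem~\ref{ring} gives
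\[\hgt(\Lambda_0,G)\leq d\qquad\text{and}\qquad\cdim(\Lambda_0)\leq2d,\]
and Lemma~\ref{index} gives the first two assertions.

If $S\leq\aut(G)$ has a finite orbit in $G$, then $S\cap\Lambda_0$ fixes it pointwise by Theorem~\ref{ring}$(3)$. The orbit therefore has at most $[\aut(G):\Lambda_0]$ elements.
\end{proof}

\begin{cor}
\label{helly}
Let $G$ be as in Theorem~\ref{linear} and let $C=\hgt(\aut(G),G)$.
\begin{enumerate}
\item Every subgroup $H\leq G$ contains a subgroup $H'$, generated by at most $C$ elements, such that any automorphism of $G$ fixing $H'$ pointwise fixes $H$ pointwise. In particular $\out(G;\{H\}^t)=\out(G;\{H'\}^t)$.
\item Two families $(x_i)_{i\in I}$ and $(y_i)_{i\in I}$ of elements of $G$ are in the same $\aut(G)$-orbit if $(x_i)_{i\in J}$ and $(y_i)_{i\in J}$ are in the same orbit for every $J\subseteq I$ with $|J|\leq C+1$.
\end{enumerate}
\end{cor}
\begin{proof}
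The first assertion follows from the observation preceding Lemma~\ref{index}. For the second, choose $J$ with $|J|\leq C$ such that $(x_j)_{j\in J}$ has the same fixator as the whole family. Choose $\varphi$ with $\varphi(x_j)=y_j$ for $j\in J$. Given $i\in I$, some $\psi$ does the same on $J\cup\{i\}$. Then $\psi^{-1}\varphi$ fixes every $x_j$ with $j\in J$, hence fixes $x_i$. Thus $\varphi(x_i)=\psi(x_i)=y_i$.
\end{proof}

\section{Outer automorphisms of special groups}
\label{special}

The goal of this section is the following theorem.

\begin{thm}
\label{outer}
If $G$ is virtually compact special, then $\cdim(\out(G))$ is finite.
\end{thm}

Outer automorphisms do not act on $R_\rho$, but they act on traces. In the setting of Definition~\ref{repring}, set $\tau_g=\tr\,\pi(g)$, and let $\out_\rho(G)$ be the image of $\aut_\rho(G)$ in $\out(G)$. It has finite index.

\begin{lm}
\label{traces}
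There is an integer $c\geq1$ such that the subring $R_\rho^{\tr}$ of $R_\rho[1/c]$ generated by $1/c$ and all the $\tau_g$ is finitely generated. The group $\out_\rho(G)$ acts on it by $[\varphi]\cdot\tau_g=\tau_{\varphi(g)}$.
\end{lm}
\begin{proof}
Let $L=2^N$. By a theorem of Procesi (\cite{Procesi}, Theorem~3.4), for generic $N\times N$ matrices, $\tr(X_1\cdots X_L)$ is a polynomial with rational coefficients in traces of monomials of length less than $L$. Keeping only the multilinear part of this identity, we may assume that no variable is repeated in any of these monomials. Let $c$ be a common denominator of the coefficients.

Fix a finite symmetric generating set of $G$. Cut any word of length at least $L$ into $L$ non-empty subwords and substitute them for the $X_i$. This expresses its trace, over $\ZZ[1/c]$, in terms of traces of shorter words. By induction, $1/c$ and the traces of words of length less than $L$ generate $R^{\tr}_\rho$. The second assertion holds because $\tau_g$ depends only on the conjugacy class of $g$.
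\end{proof}

We need a representation whose traces control lengths. Right-angled Artin groups are known to embed in right-angled Coxeter groups (\cite{HsuWise}), and reflection representations of the latter are a familiar source of undistorted linear groups (see \cite{DFWZ}). We give a direct proof of the estimate we use. Write $r(M)$ for the spectral radius of a matrix $M$.

\begin{lm}
\label{growth}
Let $n=|V|$. There is a representation $\rho_\Gamma\colon A_\Gamma\to SL_{2n}(\ZZ)$ such that $\ell(g)\leq n\log_4r(\rho_\Gamma(g))$ for every $g\in A_\Gamma$. In particular, $\rho_\Gamma$ is faithful.
\end{lm}
\begin{proof}
Take two letters $s_v,s_v'$ for each $v\in V$. Call two distinct letters \emph{linked} unless they come from adjacent vertices; in particular $s_v$ and $s_v'$ are linked. Set $a_{ss}=-2$, set $a_{st}=3$ if $s$ and $t$ are linked, and set $a_{st}=0$ otherwise. On the free abelian group with basis $(e_s)$, define
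\[\sigma_s(e_t)=e_t+a_{st}e_s.\]
Each $\sigma_s$ is an involution of determinant $-1$, and $\sigma_s$ commutes with $\sigma_t$ when $a_{st}=0$. So $v\mapsto\sigma_{s_v}\sigma_{s'_v}$ defines a representation $\rho_\Gamma$.

Let $g\neq1$. In a reduced word for $g$, replace $v$ by $s_vs_v'$ and $v^{-1}$ by $s_v's_v$. In the resulting word $t_1\cdots t_m$, any two occurrences of a letter are separated by a letter linked to it. Let $h_k(t)$ be the sum of the coordinates of $\sigma_{t_1}\cdots\sigma_{t_k}(e_t)$, and let $b_k=h_{k-1}(t_k)$. Then
\[h_0(t)=1,\qquad h_k(t)=h_{k-1}(t)+a_{t_kt}\,b_k,\qquad h_k(t_k)=-b_k.\]

\emph{Claim:} We have $b_k\geq1$. For $j<k$, we have $b_k\geq2b_j$ if $t_j$ is linked to $t_k$, and $b_k\geq4b_j$ if $t_j=t_k$.

\emph{Proof of the claim:} We induct on $k$. If $t_k$ does not occur earlier, then $b_k=1+3\sum b_j$, the sum being over all $j<k$ with $t_j$ linked to $t_k$, and the claim follows. Otherwise, let $i<k$ be its previous occurrence. Then $b_k=-b_i+3\beta$, where $\beta$ is the sum of the $b_j$ with $i<j<k$ and $t_j$ linked to $t_k$. This sum is non-empty, so $\beta\geq2b_i$ by induction. Hence $b_k\geq2\beta\geq4b_i$. This treats the indices $j\geq i$. The indices $j<i$ follow from the claim for $i$.

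Some letter occurs at least $|g|/n$ times, so the largest $b_k$ is at least $4^{|g|/n-1}$. For this $k$, no later letter is equal or linked to $t_k$, so $h_m(t_k)=-b_k$. The $\ell^1$ operator norm of $\rho_\Gamma(g)$ is therefore at least $4^{|g|/n-1}$. Apply this to the powers of $g$, using $|g^j|\geq j\ell(g)$. Gelfand's formula gives $r(\rho_\Gamma(g))\geq4^{\ell(g)/n}$.
\end{proof}

\begin{lm}
\label{finitekernel}
Let $G$ be virtually compact special. There is a representation $\rho\colon G\to SL_N(\ZZ)$ whose character has finite stabilizer in $\out(G)$.
\end{lm}
\begin{proof}
Choose a characteristic compact special subgroup $G_0$ of finite index. View $G_0$ as a subgroup of some $A_\Gamma$, acting cocompactly on a convex subcomplex $X\subseteq X_\Gamma$. Induce the restriction of $\rho_\Gamma$ from $G_0$ to $G$, and add a one-dimensional summand to make the determinant trivial. This defines $\rho$. Its restriction to $G_0$ contains $\rho_\Gamma$, so $\ell(g)\leq n\log_4r(\rho(g))$ for $g\in G_0$.

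Let $a_1,\dots,a_k$ generate $G_0$, and let $\varphi\in\aut(G)$ preserve the character of $\rho$. The eigenvalues of a matrix are determined by the traces of its powers, so $r(\rho(\varphi(g)))=r(\rho(g))$ for all $g$. Hence the numbers $\ell(\varphi(a_i))$ and $\ell(\varphi(a_ia_j))$ are bounded independently of $\varphi$.

We now argue as in \cite{Abgrall}, Lemma~8.1. By Proposition~\ref{displacement}, some vertex $x$ is moved a bounded distance by all the $\varphi(a_i)$. The projection onto $X$ is $1$-Lipschitz and $G_0$-equivariant, so we may assume $x\in X$. After composing $\varphi$ with a conjugation by an element of $G_0$, we may assume that $x$ lies in a fixed finite set. This leaves finitely many possibilities for the restriction of $\varphi$ to $G_0$.

It remains to see that the automorphisms of $G$ restricting to the identity of $G_0$ have finite image in $\out(G)$. Those that are also trivial on $G/G_0$ form a finite-index subgroup of them. This subgroup is the group of $1$-cocycles of $G/G_0$ with values in the center $Z$ of $G_0$, and coboundaries correspond to inner automorphisms. Abelian subgroups of $A_\Gamma$ are finitely generated, so $H^1(G/G_0,Z)$ is finite.
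\end{proof}

\begin{proof}[Proof of Theorem~\ref{outer}]
Take $\rho$ as in Lemma~\ref{finitekernel}. Since $\tau_g$ specializes to $\tr\,\rho(g)$, the action of $\out_\rho(G)$ on $R_\rho^{\tr}$ has finite kernel. By Theorem~\ref{rf}, some finite-index subgroup meets this kernel trivially. Hence a normal finite-index subgroup of $\out(G)$ embeds in $\Lambda(R_\rho^{\tr})$. Theorem~\ref{ring}$(2)$ and Lemma~\ref{index} conclude the proof.
\end{proof}

\begin{rem}
\label{free}
For $G=F_n$ with $n\geq3$, one can take for $\rho$ a Schottky representation into $SL_2(\RR)$, since $\ell(g)$ is then bounded by a multiple of $\log r(\rho(g))$. The trace ring has transcendence degree $3n-3$. Thus some finite-index subgroup of $\out(F_n)$ has centralizer dimension at most $6n-6$.

On the other hand, let $x_1,\dots,x_n$ be a basis. The automorphisms fixing $x_1,x_2$ and sending $x_i$ to $u_ix_iv_i^{-1}$ for $i\geq3$, with $u_i,v_i\in\langle x_1,x_2\rangle$, form a copy of $F_2^{2n-4}$ in $\out(F_n)$. A non-abelian free group has centralizer dimension $2$. So every finite-index subgroup of $\out(F_n)$ has centralizer dimension at least $4n-8$.
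\end{rem}

\section{McCool groups of right-angled Artin groups}
\label{mccoolgroups}

Let $\mathcal C$ be the set of conjugacy classes of elements of $A_\Gamma$. This section proves the following form of our third main result.

\begin{thm}
\label{mccool}
The height $C=\hgt(\out(A_\Gamma),\mathcal C)$ is finite. For every family $\mathcal H$ of subgroups of $A_\Gamma$, the group $\out(A_\Gamma;\mathcal H^t)$ is the fixator of $\{[h]\mid h\in H,\ H\in\mathcal H\}$. Consequently, chains of such groups have length at most $C$, and each of them is the fixator of at most $C$ conjugacy classes.
\end{thm}

Traces only determine a conjugacy class up to finite ambiguity, and this ambiguity is not uniformly bounded. We remove it by using two primes.

\begin{lm}
\label{periodic}
Let $\varphi\in\aut(A_\Gamma)$ act trivially on $H_1(A_\Gamma;\ZZ/15\ZZ)$. Every $\varphi$-periodic conjugacy class is fixed by $\varphi$.
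\end{lm}
\begin{proof}
Let $p\in\{3,5\}$ and let $O\subseteq\mathcal C$ be a finite orbit of $\varphi$. By Theorem~\ref{toinet}, the classes in $O$ remain pairwise distinct in the quotient $P$ of $A_\Gamma$ by a sufficiently deep term of its lower exponent-$p$ central series. The automorphism induced by $\varphi$ on the finite $p$-group $P$ is trivial on the Frattini quotient, so its order is a power of $p$. Hence $|O|$ is a power of both $3$ and $5$, and $|O|=1$.
\end{proof}

\begin{lm}
\label{pointwise}
Let $H\leq A_\Gamma$ be finitely generated, and let $f\colon H\to A_\Gamma$ be a homomorphism with $[f(h)]=[h]$ for all $h\in H$. Then $f$ is the restriction of an inner automorphism of $A_\Gamma$.
\end{lm}
\begin{proof}
We induct on $|V|$. The statement is clear when $H$ is cyclic, and in particular when $|V|\leq1$.

Suppose that $\Gamma$ is a non-trivial join, so that $A_\Gamma=A_1\times A_2$, with projections $q_1,q_2$. For $h\in H$, the elements $q_if(h)$ and $q_i(h)$ are conjugate in $A_i$. Thus $q_if$ factors through a homomorphism $q_i(H)\to A_i$ satisfying the same assumption as $f$. By induction it is the conjugation by some $c_i\in A_i$. Then $f$ is the conjugation by $(c_1,c_2)$.

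Suppose next that $H$ is conjugate into $A_{\Gamma\setminus\{v\}}$ for some $v\in V$. The group $A_\Gamma$ is an HNN extension of $A_{\Gamma\setminus\{v\}}$, and every element of $f(H)$ is elliptic in the Bass--Serre tree. Being finitely generated, $f(H)$ fixes a vertex. After conjugating, we may assume that both $H$ and $f(H)$ lie in $A_{\Gamma\setminus\{v\}}$. This subgroup is a retract, so $h$ and $f(h)$ are conjugate inside it, and the induction applies.

In the remaining case, $\Gamma$ is not a join and $H$ is not conjugate into a proper standard subgroup. Then some element $h\in H$ is not conjugate into a proper standard subgroup (\cite{MO}, Section~6). If $\Gamma$ is connected, $A_\Gamma$ acts acylindrically and coboundedly on its extension graph, which is hyperbolic, and $h$ is loxodromic (\cite{KK}). If $\Gamma$ is disconnected, the same holds for the Bass--Serre tree of the corresponding free product decomposition. Theorem~\ref{ams} concludes the proof.
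\end{proof}

\begin{proof}[Proof of Theorem~\ref{mccool}]
Take $\rho=\rho_\Gamma$ from Lemma~\ref{growth}. Let $\Lambda_0$ be a normal finite-index subgroup of $\out(A_\Gamma)$ that is contained in $\out_\rho(A_\Gamma)$, maps into $\Lambda(R_\rho^{\tr})$, and acts trivially on $H_1(A_\Gamma;\ZZ/15\ZZ)$.

We claim that $[\varphi]\in\Lambda_0$ fixes $[g]$ if and only if it fixes $\tau_{g^k}$ for every $k\geq1$. One direction is clear. For the other, the matrices $\rho(\varphi^j(g))$, $j\in\ZZ$, all have the same eigenvalues. By Lemma~\ref{growth}, the lengths $\ell(\varphi^j(g))$ are bounded. Thus $[g]$ is periodic, and it is fixed by Lemma~\ref{periodic}.

By the claim, every fixator for the action of $\Lambda_0$ on $\mathcal C$ is a fixator for its action on $R_\rho^{\tr}$. Theorem~\ref{ring}$(1)$ shows that $\hgt(\Lambda_0,\mathcal C)$ is finite. Hence so is $C$, by Lemma~\ref{index}.

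Finally, let $H\leq A_\Gamma$ be arbitrary and let $\varphi$ fix $[h]$ for all $h\in H$. Let $H'\leq H$ be the finitely generated subgroup given by Corollary~\ref{helly}$(1)$. By Lemma~\ref{pointwise}, $[\varphi]$ lies in $\out(A_\Gamma;\{H'\}^t)=\out(A_\Gamma;\{H\}^t)$. The converse is clear. Intersecting over $H\in\mathcal H$ proves the second assertion.
\end{proof}

\section{Finiteness properties and limitations}
\label{last}

This last section extends Theorem~\ref{abgrall}. We start with a lemma that allows abelian subgroups in $\mathcal G$. Together with Theorem~\ref{mccool}, it gives the commensurability predicted in \cite{Abgrall}, Conjecture~8.3. The finite-index inclusion we obtain goes in the opposite direction to the one stated there.

\begin{lm}
\label{abelian}
If $H\leq A_\Gamma$ is abelian, then $\unt(A_\Gamma;\{H\}^t)$ has finite index in $\unt(A_\Gamma;\{H\})$.
\end{lm}
\begin{proof}
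The \emph{support} of an element is the set of generators occurring in a cyclically reduced conjugate. A non-trivial element is \emph{irreducible} if its support does not span a non-trivial join. We use three facts (\cite{Servatius}, and \cite{Fio1}, Section~3).
\begin{itemize}
\item Every $g\neq1$ is written uniquely, up to order, as $g_1^{k_1}\cdots g_m^{k_m}$, where $k_i\geq1$ and the $g_i$ are irreducible, are not proper powers, commute, and generate $\ZZ^m$. The centralizer of $g$ is the intersection of the centralizers of these \emph{factors} $g_i$.
\item Two commuting irreducible elements that are not proper powers are equal, are inverse, or have disjoint supports.
\item Untwisted automorphisms send irreducible elements to irreducible elements.
\end{itemize}
Let $P$ be the set of factors of non-trivial elements of $H$. By the first fact, the elements of $P$ commute pairwise. By the second, $|P|\leq2|V|$. By the first and third, an untwisted automorphism preserving $H$ permutes $P$. Since $H\leq\langle P\rangle$, a finite-index subgroup of the group of such automorphisms is the identity on $H$.
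\end{proof}

\begin{cor}
\label{finiteness}
Let $\mathcal H$ be an arbitrary family of subgroups of $A_\Gamma$.
\begin{enumerate}
\item The group $\out(A_\Gamma;\mathcal H^t)$ is finitely presented.
\item If $\mathcal G$ is a family of standard subgroups, then $\unt(A_\Gamma;\mathcal G,\mathcal H^t)$ acts properly and cocompactly on a contractible subcomplex of $K_\Gamma$.
\item If $\mathcal G$ is a finite family of subgroups, each standard or abelian, then $\unt(A_\Gamma;\mathcal G,\mathcal H^t)$ is of type VF.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{mccool}, we may replace $\mathcal H$ by a finite family of cyclic subgroups. Day (\cite{Day}) proved that the stabilizer in $\aut(A_\Gamma)$ of a finite tuple of conjugacy classes is finitely presented. Its quotient by the finitely generated group of inner automorphisms is then finitely presented as well, which is $(1)$. Theorem~\ref{abgrall} gives $(2)$, and gives $(3)$ when all members of $\mathcal G$ are standard. In general, moving the abelian members of $\mathcal G$ to $\mathcal H$ replaces the group by a finite-index subgroup, by Lemma~\ref{abelian}.
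\end{proof}

Similarly, Fioravanti (\cite{Fio2}) proved that $\out(G;\mathcal H^t)$ is finitely generated when $G$ is compact special and $\mathcal H$ is a finite family of finitely generated subgroups. By Corollary~\ref{helly}, the members of $\mathcal H$ need not be finitely generated.

The next two examples show that hypotheses of Theorems~\ref{outer} and~\ref{ring} cannot simply be dropped.

\begin{ex}
\label{rips}
Theorem~\ref{outer} fails for finitely generated linear groups. Let $Q$ be Thompson's group $F$. It is finitely presented and contains an infinite direct sum of copies of itself, so $\cdim(Q)$ is infinite. The Rips construction (\cite{Rips}) gives a torsion-free $C'(1/6)$ group $E$ with a non-trivial finitely generated normal subgroup $G$ such that $E/G\simeq Q$. The group $E$ is linear over $\ZZ$ (\cite{Wise,Agol,HW}). The centralizer of $G$ in $E$ is trivial, so $Q$ embeds in $\out(G)$.
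\end{ex}

\begin{ex}
Theorem~\ref{ring} fails in characteristic $p$. Let $R=\FF_p[x,y,z]$, and let $U_k$ be the set of polynomials of degree less than $k$ in $x$. Set $P_k=\prod_{f\in U_k}(y+f)$. The automorphism $z\mapsto z+P_k$ commutes with $y\mapsto y+f$ for every $f\in U_k$, but not for $f=x^k$. This gives an infinite descending chain of centralizers in $\aut(R)$.
\end{ex}

This example does not come from automorphisms of a finitely generated linear group, and we expect the characteristic to be irrelevant for fixed subgroups.

\begin{conj}
If $G$ is finitely generated and linear over a field of positive characteristic, then $\hgt(\aut(G),G)$ is finite.
\end{conj}

We also expect Theorem~\ref{mccool} to extend to special groups. The main missing ingredient is an analogue of Lemma~\ref{periodic}.

\begin{conj}
If $G$ is virtually compact special, then chains of groups of the form $\out(G;\mathcal H^t)$ have uniformly bounded length.
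\end{conj}

\begin{thebibliography}{99}

\bibitem{Abgrall} A.~Abgrall, \emph{Relative untwisted outer space for right-angled Artin groups}, arXiv:2503.09588.

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).

\bibitem{AGHW} N.~Andrew, Y.~Guerch, C.~Horbez and R.~D.~Wade, \emph{Finiteness properties of centralisers in $\mathrm{Out}(F_N)$ and automorphisms of free-by-cyclic groups}, arXiv:2611.04581.

\bibitem{AMS} Y.~Antol\'in, A.~Minasyan and A.~Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016).

\bibitem{BL} H.~Bass and A.~Lubotzky, \emph{Automorphisms of groups and of schemes of finite type}, Israel J. Math. 44 (1983).

\bibitem{Bell} J.~P.~Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. 73 (2006).

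\bibitem{CX} S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. 220 (2018).

\bibitem{CSV} R.~Charney, N.~Stambaugh and K.~Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. 21 (2017).

\bibitem{Day} M.~B.~Day, \emph{Full-featured peak reduction in right-angled Artin groups}, Algebr. Geom. Topol. 14 (2014).

\bibitem{DFWZ} S.~Douba, B.~Fl\'echelles, T.~Weisman and F.~Zhu, \emph{Cubulated hyperbolic groups admit Anosov representations}, arXiv:2309.03695.

\bibitem{Fio1} E.~Fioravanti, \emph{Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024).

\bibitem{Fio2} E.~Fioravanti, \emph{Generators for automorphisms of special groups}, arXiv:2601.22789.

\bibitem{FP} E.~Formanek and C.~Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra 149 (1992).

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{McCool groups of toral relatively hyperbolic groups and stabilizers of automorphisms}, Algebr. Geom. Topol. 15 (2015).

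\bibitem{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Hanany} L.~Hanany, \emph{Representations of $\mathrm{Aut}(F_n)$ and the baby Wiegold conjecture}, arXiv:2612.18979.

\bibitem{HsuWise} T.~Hsu and D.~T.~Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. 46 (1999).

\bibitem{KK} S.-h.~Kim and T.~Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. 24 (2014).

\bibitem{MV} A.~Martino and E.~Ventura, \emph{Fixed subgroups are compressed in free groups}, Comm. Algebra 32 (2004).

\bibitem{MO} A.~Minasyan and D.~Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).

\bibitem{MS} A.~Myasnikov and P.~Shumyatsky, \emph{Discriminating groups and $c$-dimension}, J. Group Theory 7 (2004).

\bibitem{Poonen} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014).

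\bibitem{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem{Rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982).

\bibitem{Servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).

\bibitem{Toinet} E.~Toinet, \emph{Conjugacy $p$-separability of right-angled Artin groups and applications}, Groups Geom. Dyn. 7 (2013).

\bibitem{Wise} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. 14 (2004).

\end{thebibliography}

\end{document}
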